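\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rmk}{\medskip\noindent\textbf{Remark: }}

\subjclass[2020]{14N20, 14E05}
\title{A pointwise proof of Li's theorem on wonderful compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Li \cite{Li} on wonderful compactifications. We work in the local ring of one point of the compactification, read a nest off that ring, and write down generators of its maximal ideal. No sequence of blow-ups and no atlas is constructed.

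\medskip

Throughout, $Y$ is a nonsingular variety of dimension $n$ over an algebraically closed field $k$ of any characteristic. We use the definitions of \cite[\S2.1]{Li}. An {\em arrangement} is a finite set $\cS$ of nonsingular subvarieties $S\subsetneq Y$, any two of which are disjoint or meet cleanly along a member of $\cS$. Let $\cG$ be a finite set of subvarieties whose nonempty intersections form an arrangement $\cS\supseteq\cG$. The {\em factors} of $S\in\cS$ are the minimal members of $\cG$ containing $S$. One calls $\cG$ a {\em building set} if every $S\in\cS$ is the transversal intersection of its factors. A {\em $\cG$-nest} is the set of all factors of all terms of a flag $S_1\subseteq\dots\subseteq S_\ell$ in $\cS$.

\begin{df}
Put $Y^\circ=Y\setminus\bigcup_{G\in\cG}G$. The {\em wonderful compactification} $Y_\cG$ is the closure of $Y^\circ$, embedded diagonally, in $\prod_{G\in\cG}Bl_GY$. We set $Y_\emptyset=Y$.
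\end{df}

The following is \cite[Theorem 1.2]{Li}. We prove it in \S2.

\begin{thm}\label{main}
For every building set $\cG$, the variety $Y_\cG$ is nonsingular. It carries nonsingular irreducible divisors $D_G$, indexed by $G\in\cG$, with the following properties.
\begin{enumerate}
\item[(i)] $Y_\cG\setminus Y^\circ=\bigcup_{G\in\cG}D_G$.
\item[(ii)] For distinct $T_1,\dots,T_r\in\cG$, the divisors $D_{T_1},\dots,D_{T_r}$ are transversal. They have a common point if and only if $\{T_1,\dots,T_r\}$ is a $\cG$-nest.
\end{enumerate}
\end{thm}

Li deduces this from a description of $Y_\cG$ as an iterated blow-up. We go the other way, and in \S3 we recover that description in its general form \cite[Theorem 1.3]{Li}. The {\em dominant transform} of a subvariety under a blow-up is its inverse image if it lies in the center, and its strict transform otherwise. A tilde denotes the iterated dominant transform.

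\begin{thm}\label{order}
Let $\cG=\{G_1,\dots,G_N\}$ be a building set.
\begin{enumerate}
\item[(i)] $Y_\cG$ is the blow-up of\, $Y$ along the product $\cI_{G_1}\cdots\cI_{G_N}$ of the ideal sheaves.
\item[(ii)] If $\{G_1,\dots,G_i\}$ is a building set for every $i$, then
$$Y_\cG=Bl_{\widetilde G_N}\cdots Bl_{\widetilde G_2}Bl_{G_1}Y,$$
and all the centers are nonsingular subvarieties.
\end{enumerate}
\end{thm}

Theorem \ref{main} grew out of work of Fulton--MacPherson \cite{FM}, De Concini--Procesi \cite{DP}, MacPherson--Procesi \cite{MP}, Ulyanov \cite{U} and Hu \cite{Hu}. We know of two earlier methods for proving results of this kind.

The first is to blow up one center at a time, as in \cite{Li}. One shows that arrangements, building sets and nests all survive each blow-up, which requires a case analysis of the intersections of the transforms. One then identifies the last blow-up with $Y_\cG$. These steps are 2.4--2.13 of \cite{Li}, with their proofs in its appendix, and none of them is used here.

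The second is the method of charts, introduced in \cite{DP} for linear subspaces. It was adapted to toric arrangements by Moci \cite{Mo} and to weighted building sets in real manifolds by Gootjes-Dreesbach \cite{GD}. One develops the combinatorics of nests, builds a chart from a nest and adapted coordinates, extends to the chart the map to each $Bl_GY$, proves that the result is an open embedding, and proves that the charts cover.

The second method is the closer to ours, and we borrow from it. The functions \eqref{params} below are modelled on the coordinates of De Concini and Procesi. The idea that a point of the compactification, or an arc tending to it, determines a nest also goes back to \cite{FM} and \cite{DP}; see further \cite{FK} and \cite{GD}. The relation \eqref{divisors} is a known consequence of the iterated construction (see for example \cite{WY}).

The simplification comes from the following choices. We take \eqref{divisors} as the definition of $D_G$, so there is nothing to transform or to glue. We define the nest at a point by comparing principal ideals, so that the nest property follows from Nakayama's lemma. We prove nonsingularity by finding $n$ generators of the maximal ideal, so there is nothing to extend, embed or cover. Finally, one monomial arc, with exponents depending only on $n$, shows that a given nest occurs. Beyond elementary local algebra, we use only the basic properties of a single blow-up and the valuative criteria \cite[II.4, II.7, II.8.24]{Ha}.

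In \S2.1 we fix notation and define the divisors. In \S2.2 we attach a nest to each point, in \S2.3 we find local parameters, and in \S2.4 we realize every nest and finish the proof of Theorem \ref{main}. Section 3 treats the order of blow-ups and Section 4 works out an example. The appendix proves three elementary facts (\S5.1) and discusses arrangements with disconnected intersections (\S5.2).

\section{The local rings of a wonderful compactification}

Varieties are integral and separated, and subvarieties are closed. Points are closed unless they are called generic.

\subsection{Conormal spaces, divisors, local rings}

Let $y\in Y$ have local ring $(A,\fm)$. For $f\in\fm$, write $df$ for its class in $\fm/\fm^2$. For a nonsingular subvariety $S$, let $I_S\subseteq A$ be its ideal. If $y\in S$, let $N_S=\{df: f\in I_S\}$ be its conormal space at $y$. For subvarieties through $y$, cleanness says that $N_{S\cap S'}=N_S+N_{S'}$, and transversality says that the conormal spaces are independent, that is, their sum is direct.

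\begin{lem}\label{facts}
\begin{enumerate}
\item[(a)] Let $S$ be nonsingular and $y\in S$. Elements of $I_S$ whose differentials span $N_S$ generate $I_S$.
\item[(b)] If $S,S'\in\cS$ contain $y$, then $S\subseteq S'$ if and only if $N_{S'}\subseteq N_S$.
\item[(c)] In a local ring, a finite sum of ideals which is principal and nonzero equals one of its summands.
\end{enumerate}
\end{lem}

These facts are standard; the proofs are recalled in \S5.1.

The maps $Y_\cG\to Bl_GY\to Y$ agree on $Y^\circ$, hence everywhere. So $Y_\cG$ is a subvariety of the fiber product of the $Bl_GY$ over $Y$, and we have a proper morphism $\pi:Y_\cG\to Y$ which is an isomorphism over $Y^\circ$. The scheme $E_G=\pi^{-1}(G)$ is a Cartier divisor, being the pullback of the exceptional divisor of $Bl_GY$. By induction on $\dim G$, there are unique Cartier divisors $D_G$ such that
\begin{equation}\label{divisors}
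E_G=\sum_{H\in\cG,\ H\subseteq G}D_H\qquad\text{for all }G\in\cG.
\end{equation}
We shall see that they are effective.

In the rest of \S\S2.1--2.3 we fix a point $p\in Y_\cG$, with local ring $(B,\fn)$, and take $y=\pi(p)$. Thus $A\subseteq B\subseteq k(Y)$ and $\dim B=n$. Each ideal $I_GB$ is principal, so by Lemma \ref{facts}(c) it is generated by some $f_G\in I_G$. The image of $p$ in $Bl_GY$ then lies in the standard chart given by $f_G$. Since $Y_\cG$ is closed in the fiber product,
\begin{equation}\label{ring}
B\text{ is a localization of the subring }A[\,I_G/f_G: G\in\cG\,]\text{ of }k(Y).
\end{equation}

\subsection{The nest at a point}

\begin{df}
A member $T$ of $\cG$ is {\em active} at $p$ if $y\in T$ and $I_TB\neq I_GB$ for every $G\in\cG$ with $G\subsetneq T$. The set of active members is denoted by $\cT_p$.
\end{df}

\begin{lem}\label{nest}
Let $\cT$ be a nonempty subset of $\cT_p$. Then the minimal members of $\cT$ are the factors of $S=\bigcap_{T\in\cT}T$, and $\cT$ is a $\cG$-nest.
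\end{lem}

\begin{proof}
Let $F_1,\dots,F_m$ be the factors of $S$. Then
$$\sum_{T\in\cT}N_T=N_S=N_{F_1}\oplus\dots\oplus N_{F_m}.$$
Each $T\in\cT$ contains some $F_i$, and then $N_T\subseteq N_{F_i}$. As the sum on the right is direct, each $N_{F_i}$ is spanned by the $N_T$ with $T\supseteq F_i$. By Lemma \ref{facts}(a),
$$I_{F_i}=\sum_{T\in\cT,\ T\supseteq F_i}I_T.$$
Since $I_{F_i}B$ is principal, it equals $I_TB$ for one of these $T$, by Lemma \ref{facts}(c). Since $T$ is active, $T=F_i$. So the $F_i$ belong to $\cT$. They are pairwise incomparable and every member of $\cT$ contains one of them, which proves the first assertion.

Now list $\cT$ as $T_1,\dots,T_r$ by nondecreasing dimension, and put $S_j=T_j\cap\dots\cap T_r$. By the first assertion, the factors of $S_j$ belong to $\cT$ and include $T_j$. Hence $\cT$ is the nest of the flag $S_1\subseteq\dots\subseteq S_r$.
\end{proof}

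In particular, {\em pairwise incomparable active members have independent conormal spaces}. It follows that the active members contained in a nonsingular subvariety $F\subsetneq Y$ through $y$ form a chain, because their conormal spaces all contain $N_F\neq0$.

We therefore obtain a rooted tree by adjoining to $\cT_p$ a symbol $o$, regarded as strictly contained in every member of $\cT_p$. The {\em parent} $T^-$ of $T\in\cT_p$ is the largest vertex strictly contained in $T$, and $T$ is a {\em child} of $T^-$. We put $I_o=\fm$ and $N_o=\fm/\fm^2$.

\subsection{Local parameters}

The children of a vertex are pairwise incomparable. For each vertex $T$, including $o$, choose $X_T\subset I_T$ lifting a basis of
$$N_T\Big/\bigoplus_{C^-=T}N_C.$$
Every vertex other than $o$ is a child exactly once, so the dimensions of these quotients telescope, and $\sum_T|X_T|=\dim N_o=n$. By Lemma \ref{facts}(a),
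\begin{equation}\label{generators}
I_T=(X_T)+\sum_{C^-=T}I_C.
\end{equation}
Let $T\ne o$. Its children $C$ are active, so $I_CB\neq I_TB$. By Lemma \ref{facts}(c), we can choose $x_T\in X_T$ with $I_TB=x_TB$. Put $x_o=1$, and let $u_1,\dots,u_n$ be the following $n$ elements of $B$:
\begin{equation}\label{params}
t_T=\frac{x_T}{x_{T^-}}\quad(T\in\cT_p),\qquad\qquad
\frac{x}{x_T}\quad\bigl(T\in\cT_p\cup\{o\},\ x\in X_T\setminus\{x_T\}\bigr).
\end{equation}
Each $t_T$ vanishes at $p$. Indeed, $t_T\in\fm$ if $T^-=o$, and $I_TB\subsetneq I_{T^-}B$ otherwise. Note also that $x_T$ is the product of the $t_H$ over all active $H\subseteq T$.

\begin{lem}\label{equation}
Let $G\in\cG$.
\begin{enumerate}
\item[(i)] If $y\in G$, there is a largest active $T\subseteq G$, and $I_GB=x_TB$.
\item[(ii)] A local equation of $D_G$ at $p$ is $t_G$ if $G$ is active, and $1$ otherwise.
\end{enumerate}
\end{lem}

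\begin{proof}
(i) Take $T\in\cG$ minimal such that $T\subseteq G$ and $I_TB=I_GB$. This ideal is proper, so $y\in T$, and $T$ is active by minimality. If $H\in\cG$ and $T\subsetneq H\subseteq G$, then $I_G\subseteq I_H\subseteq I_T$, so $I_HB=I_TB$ and $H$ is not active. Thus $T$ is the top of the chain of active members contained in $G$.

(ii) By (i), the product of the $t_H$ over all active $H\subseteq G$ is a local equation of $E_G$. This also holds if $y\notin G$, when the product is empty. So the proposed equations solve \eqref{divisors} at $p$, and the solution is unique.
\end{proof}

\begin{prop}\label{regular}
The ring $B$ is a localization of $R=A[u_1,\dots,u_n]$. It is regular, and the $u_i-u_i(p)$ form a regular system of parameters.
\end{prop}

\begin{proof}
Let $T$ be a vertex. By repeated use of \eqref{generators}, $I_T$ is generated by the elements $x\in X_{T'}$, where $T'$ runs over the vertices containing $T$. For such an element,
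$$x/x_T=(x/x_{T'})\,(x_{T'}/x_T)$$
is a monomial in the $u_i$. Hence $I_T/x_T\subseteq R$. The case $T=o$ shows that $\fm$ has a set of generators which are monomials in the $u_i$.

Let $R'\subseteq B$ be the localization of $R$ at $\fn\cap R$. An element of $R'$ which is invertible in $B$ is invertible in $R'$. Let $G\in\cG$ contain $y$, and take $T$ as in Lemma \ref{equation}(i). Then $I_G/x_T\subseteq R$ and $f_G/x_T$ is invertible in $B$, so $I_G/f_G\subseteq R'$. If $y\notin G$, then $I_G/f_G=A$. Now \eqref{ring} gives $R'=B$.

Let $J\subseteq\fn\cap R$ be the ideal of $R$ generated by the $u_i-u_i(p)$. Modulo $J$, each of the monomials generating $\fm$ is congruent to its value at $p$, which is zero. So $\fm\subseteq J$, and $A=k+\fm$ gives $R/J=k$. Therefore $J=\fn\cap R$, and $\fn=JB$ is generated by $n=\dim B$ elements.
\end{proof}

\subsection{Realizing a nest, and the proof of the main theorem}

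\begin{prop}\label{arc}
Every $\cG$-nest is contained in $\cT_p$ for some $p\in Y_\cG$.
\end{prop}

\begin{proof}
Let the nest come from the flag $S_1\subseteq\dots\subseteq S_\ell$, and let $c_j$ be the codimension of $S_j$. Pick $y\in S_1$ and regular parameters $z_1,\dots,z_n$ at $y$ such that $dz_1,\dots,dz_{c_j}$ span $N_{S_j}$ for every $j$. Consider the arc
$$\gamma: A\subseteq k[[z_1,\dots,z_n]]\longrightarrow k[[s]],\qquad z_i\longmapsto s^{2n-i}.$$
Let $v(f)$ be the order of $\gamma(f)$. The orders $v(z_i)$ are distinct and less than $2n$, while $v\geq 2n$ on $\fm^2$. So for $f\in\fm$ and $0\le c\le n$,
$$v(f)\geq 2n-c\iff df\in\langle dz_1,\dots,dz_c\rangle.$$
For $G\in\cG$, let $v(G)$ be the minimum of $v$ on $I_G$; it is $0$ if $y\notin G$. Taking $c=0$ gives $v(G)<2n$. Taking $c=c_j$ and using Lemma \ref{facts}(b) gives
\begin{equation}\label{threshold}
v(G)\geq 2n-c_j\iff G\supseteq S_j.
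\end{equation}

As every $v(G)$ is finite, the generic point of the arc maps into $Y^\circ$. Since $\pi$ is proper, the arc lifts to $Y_\cG$. Its closed point goes to a point $p$ over $y$, and $\gamma$ extends to the local ring $B$ of $p$. Let $T$ be a factor of $S_j$, and let $G\in\cG$ with $G\subsetneq T$. Then $G\not\supseteq S_j$, so $v(G)<v(T)$ by \eqref{threshold}, and hence $I_GB\neq I_TB$. Thus $T$ is active at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{regular}, $Y_\cG$ is nonsingular, and at each point $p$ the $t_T$ are part of a regular system of parameters. By Lemma \ref{equation}(ii), the $D_G$ are therefore effective, nonsingular and transversal, and
$$p\in D_G\iff G\in\cT_p.$$
So $D_{T_1},\dots,D_{T_r}$ have a common point if and only if $\{T_1,\dots,T_r\}$ lies in some $\cT_p$. By Lemma \ref{nest} and Proposition \ref{arc}, this happens if and only if it is a nest. This proves (ii). By \eqref{divisors}, $\bigcup D_G=\bigcup E_G=Y_\cG\setminus Y^\circ$, which is (i).

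It remains to see that $D_G$ is irreducible. It is nonempty because $\{G\}$ is a nest. Let $D$ be a component. By transversality, there is a point $p\in D$ with $\cT_p=\{G\}$. At this point $R=A[I_G/x_G]$, so $B$ is also a local ring of $Bl_GY$, and $t_G=x_G$ is an equation both of $D$ and of the exceptional divisor of $Bl_GY$. The latter is irreducible, and $D$ defines the same valuation of $k(Y)$ as it does. A valuation has at most one center on $Y_\cG$, so $D$ is the only component.
\end{proof}

\section{The order of the blow-ups}

This section is not needed for Theorem \ref{main}. We use the parameters \eqref{params} to prove Theorem \ref{order}.

\begin{proof}[Proof of Theorem \ref{order}(i)]
Let $W\to Y$ be a birational morphism of varieties. By the universal property of blowing up, it factors through $Y_\cG$ if and only if every $\cI_G\cO_W$ is invertible. A product of ideal sheaves on a variety is invertible if and only if each factor is. So the same condition characterizes the morphisms that factor through the blow-up of $\prod\cI_G$. The two varieties therefore map to each other over $Y$, and these maps are mutually inverse because they are so on $Y^\circ$.
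\end{proof}

\begin{prop}\label{add}
Let $\cG$ and $\cG^+=\cG\cup\{F\}$ be building sets, where $F\notin\cG$, and let $\eta$ be the generic point of $F$. Then the closure of $\pi^{-1}(\eta)$ in $Y_\cG$ is a nonsingular subvariety, and blowing it up gives $Y_{\cG^+}$.
\end{prop}

\begin{proof}
Let $L$ be the sum of the $D_H$ with $H\in\cG$, $H\subset F$. It is supported in $\pi^{-1}(F)$. At a point $p$ over $F$, let $P$ be the largest active member contained in $F$, or $o$ if there is none. Then $x_P$ is a local equation of $L$, and $I_FB\subseteq I_PB\subseteq x_PB$. Hence
$$\cI_F\cO_{Y_\cG}=\cO(-L)\cdot\cI_Z$$
for a closed subscheme $Z\subseteq\pi^{-1}(F)$. By the universal property just used, $\rho:Y_{\cG^+}\to Y_\cG$ is the blow-up of $\cI_F\cO_{Y_\cG}$, and so it is the blow-up along $Z$.

Mark the divisors of $Y_{\cG^+}$ with a superscript $+$. Induction in \eqref{divisors} gives
\begin{equation}\label{pullback}
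\rho^*D_H=D_H^+\qquad\text{for }H\in\cG,\ H\not\supseteq F.
\end{equation}
Thus $\rho^{-1}(Z)=E_F^+-\rho^*L=D_F^+$, and $Z$ is irreducible. Over a neighborhood of $\eta$ we have $L=0$ and $Z=\pi^{-1}(F)$. So $\pi^{-1}(\eta)$ is the generic fiber of $Z\to F$. It is nonempty, hence dense in $Z$.

We show that the scheme $Z$ is nonsingular at each of its points $p$. Choose $q\in\rho^{-1}(p)$. Then $q\in D_F^+$, so $F$ is active at $q$. Let $C_1,\dots,C_a$ be the children of $P$ that contain $F$, and $C'_1,\dots,C'_b$ the others. The $C'_j$ are active at $q$ by \eqref{pullback}, and none lies in $F$, by the choice of $P$. By Lemma \ref{nest} for $\cG^+$, the subspaces $N_F,N_{C'_1},\dots,N_{C'_b}$ of $N_P$ are independent. We may therefore choose $X_P$ to contain a set $X\subset I_F$ lifting a basis of $N_F/\bigoplus N_{C_i}$. Then $I_F=(X)+\sum I_{C_i}$, so the ideal of $Z$ at $p$ is generated by
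$$x/x_P\quad(x\in X)\qquad\text{and}\qquad t_{C_1},\dots,t_{C_a}.$$
These functions vanish at $p$ because $p\in Z$, and in particular $x_P\notin X$. So they occur in \eqref{params}, and by Proposition \ref{regular} they are part of a regular system of parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(ii)]
Let $\pi_i:Y_i\to Y$ be the wonderful compactification of $\{G_1,\dots,G_i\}$, with $Y_0=Y$. By Proposition \ref{add}, $Y_i$ is the blow-up of $Y_{i-1}$ along a nonsingular subvariety $Z_i$. Fix $j$, let $\eta$ be the generic point of $G_j$, and let $V_i$ be the closure of $\pi_i^{-1}(\eta)$. Then $V_0=G_j$ and $V_{j-1}=Z_j$. It suffices to show that $V_i$ is the dominant transform of $V_{i-1}$ for $0<i<j$.

First, $V_i$ is irreducible. To check this we may delete from $Y$ those of $G_1,\dots,G_i$ that do not contain $G_j$. The others restrict to a building set. It remains one when we adjoin $G_j$, which lies in all its members and is its own only factor. So Proposition \ref{add} applies.

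Next, $V_i$ maps onto $V_{i-1}$. If $V_{i-1}\not\subseteq Z_i$, it follows that $V_i$ is the strict transform. If $V_{i-1}\subseteq Z_i$, the inverse image of $V_{i-1}$ is a projective bundle over it. This bundle contains $V_i$ and its generic point lies over $\eta$, so it equals $V_i$.
\end{proof}

\rmk For $i\geq j$, relation \eqref{divisors} shows that $V_i$ is the irreducible divisor $D_{G_j}$ of $Y_i$, and the last paragraph of the proof still applies. So $D_G$ is the iterated dominant transform of $G$, which is how it is defined in \cite{Li}.

\section{An example}

Let $Y=\mathbb{A}^4$, with coordinates $w_1,\dots,w_4$, and let $\cG$ consist of the eleven diagonals $\Delta_I$, where $|I|\ge2$. Then $Y_\cG$ is the Fulton--MacPherson space of four points on a line. The flag $\Delta_{1234}\subset\Delta_{12}\cap\Delta_{34}$ gives the nest $\cT=\{\Delta_{1234},\Delta_{12},\Delta_{34}\}$. In Proposition \ref{arc} we may take $y=0$ and the arc
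$$w_1-w_2=s^7,\qquad w_3-w_4=s^6,\qquad w_1-w_3=s^5,\qquad w_1=s^4.$$
Then $v(\Delta_{12})=7$, $v(\Delta_{34})=6$, and $v=5$ on the other nine diagonals. At the limit point $p$, those nine all generate the ideal $(w_1-w_3)B$, and only the smallest of them is active. So $\cT_p=\cT$, and the parameters \eqref{params} can be taken to be
$$w_1-w_3,\qquad\frac{w_1-w_2}{w_1-w_3},\qquad\frac{w_3-w_4}{w_1-w_3},\qquad w_1.$$
The first three are the equations of the divisors indexed by $\Delta_{1234}$, $\Delta_{12}$ and $\Delta_{34}$.

\section{Appendix}

\subsection{Proof of Lemma \ref{facts}}

(a) The ideal $I_S$ is generated by part of a regular system of parameters, so $I_S/\fm I_S\to N_S$ is an isomorphism. Apply Nakayama's lemma.

(b) If $N_{S'}\subseteq N_S$, then $N_{S\cap S'}=N_S$ by cleanness. So the nonsingular variety $S\cap S'$ has the same dimension as $S$, and equals $S$. The converse is clear.

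(c) Let the sum be $(f)$. Each summand has the form $fJ_i$ for an ideal $J_i$. If all the $J_i$ were proper, then $f=af$ for some $a$ in the maximal ideal, and so $f=0$. \qed

\subsection{Disconnected intersections}

In \cite[\S5.4]{Li}, two members of an arrangement are allowed to meet in a disjoint union of members. A building set is then required to restrict to a building set in the above sense on each set $U$ of an open cover of $Y$. Both $Y_\cG$ and the divisors defined by \eqref{divisors} are compatible with restriction to $U$. So nonsingularity, transversality and part (i) of Theorem \ref{main} carry over at once. Each $D_G$ is irreducible, because over each $U$ meeting $G$ it is irreducible and maps onto $G\cap U$. The divisors $D_{T_1},\dots,D_{T_r}$ have a common point if and only if, for some $U$, the $T_i\cap U$ are all nonempty and form a nest.

\end{document}
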